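# Sharp nonlinear stability threshold of transverse Josephson vortices in stacked Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of $M$ tunnel-coupled one-dimensional condensates supports transverse Bloch waves, or Josephson vortices. Their Bogoliubov spectrum is real at every coupling when the quasimomentum index obeys $|k|\le M/4$. We determine their stability under the full Gross-Pitaevskii dynamics, for infinitely long condensates. They are stable for all times if $|k|<M/4$ and the ratio of interaction to coupling exceeds the Landau value $[\sin^2(2\pi k/M)-\sin^2(\pi/M)]/\cos(2\pi k/M)$. For $|k|\ge M/4$, and for all but countably many ratios below that value, an arbitrarily small localized perturbation removes an arbitrarily large number of atoms from the Bloch wave. The energetic criterion therefore decides stability even without dissipation, defects or a thermal cloud. Below the threshold, the instability is carried by a long chain of resonant triads with constant flux.

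## I. Introduction

A superflow in a lattice is usually assessed by two linear tests. It is called dynamically stable if its Bogoliubov frequencies are real, and energetically (Landau) stable if all its quasiparticles have positive energy [1]. Between the two thresholds lies a range of flows that are commonly expected to survive in an isolated condensate at zero temperature.

Stacks of parallel condensates joined by long Josephson junctions [2] are a simple setting in which to examine this expectation. Gil Granados, Muñoz Mateo, Guilleumas and Viñas [3] computed the spectrum of the transverse Bloch waves in a ring of $M$ such condensates. They concluded that every wave with $|k|\le M/4$ is dynamically stable, whatever the coupling, and supported this with simulations in finite systems.

Related systems have been studied in more detail. For a ring of point-like condensates, Paraoanu [4] obtained both linear thresholds. Iigaya *et al.* [5] showed that a thermal cloud amplifies the negative-energy modes of a lattice flow. Arwas and Cohen [6] found that Bose-Hubbard rings can decay without a cloud at special parameter values, where three quasiparticles can be created at no energy cost. Such explosive resonances are well known in plasmas [7]. They also showed that a single resonance of decay (Beliaev-Landau) type leaves the motion bounded. Nonlinear instabilities caused by localized negative-energy modes are described in Ref. [8]. None of these works gives the nonlinear stability boundary of the stack.

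In this work we prove that the boundary is the Landau threshold, apart from a countable set of couplings that we leave undecided. Stability above the threshold follows from a standard energy argument. The main result is the instability below it, which extends up to the threshold, where no explosive triad exists. It uses only resonances of decay type, linked in a long chain. Fast quasiparticles emit slow ones of negative energy, as in the anomalous Doppler effect [9], and then release the energy gained as slow quasiparticles of positive energy. The idea of producing large growth with a long, finite chain of resonances comes from Colliander *et al.* [10]. The chain and the solution used here are different.

Sections II and III introduce the model and its linear excitations. Section IV states the result and treats the stable regime and the case $|k|\ge M/4$. Section V proves the instability below the threshold, and Sec. VI discusses the scope of the result. The error estimates are in the Appendix.

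## II. Model of linearly coupled condensates

We consider $M\ge3$ condensates, labeled by $j$ modulo $M$, with $x\in\mathbb R$ and $g,\Omega>0$:

$$
i\hbar\,\partial_t\Psi_j=\Big(-\frac{\hbar^2}{2m}\partial_x^2+g|\Psi_j|^2\Big)\Psi_j-\frac{\hbar\Omega}{2}(\Psi_{j+1}+\Psi_{j-1}).\tag{1}
$$

Put $\theta=2\pi/M$ and $\kappa=k\theta$. The Bloch waves are $\sqrt{n_0}\,e^{i(\kappa j-\mu t/\hbar)}$, with $\mu=gn_0-\hbar\Omega\cos\kappa$. An axial momentum can be removed by a Galilean boost, and the reflection $j\to-j$ lets us take $0\le k\le M/2$.

We measure time in units of $1/\Omega$ and length in units of $\delta y=\sqrt{\hbar/m\Omega}$, and write $\Psi_j$ as the Bloch wave times $u_j$. Then

$$
i\partial_tu=-\tfrac12\partial_x^2u+\mathcal Tu+U(|u|^2-1)u,\qquad U=\frac{gn_0}{\hbar\Omega}.\tag{2}
$$

The Hermitian matrix $\mathcal T$ multiplies $e^{ip\theta j}$ by

$$
D_p=\alpha_p+\beta_p,\qquad \alpha_p=\cos\kappa\,(1-\cos p\theta),\qquad \beta_p=\sin\kappa\,\sin p\theta .
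$$

We consider perturbations $w=u-1$ in $H^1(\mathbb R;\mathbb C^M)$. By the standard local theory, the solution is unique, conserves energy, and continues as long as it stays bounded.

Let $\langle\cdot\rangle$ denote the average over $j$, and define

$$
\mathcal D=\sum_j\int|u_j-\langle u\rangle|^2dx,\qquad
d^2=\mathcal D+\sum_j\int\big[|\partial_xu_j|^2+(|u_j|^2-1)^2\big]dx .\tag{3}
$$

The number of atoms whose transverse quasimomentum differs from $k$ is $n_0\,\delta y\,\mathcal D$, so we call $\mathcal D$ the depletion. The quantity $d$ is the energy distance to the Bloch wave. It does not penalize a common phase, and $d\le C\|w\|_{H^1}$ for small $w$. The wave is *stable* if $\sup_td(t)\to0$ as $d(0)\to0$.

## III. Linear excitations

With $w=a+ib$, Eq. (2) becomes

$$
\partial_tw=\mathcal Lw+\mathcal N(w),\qquad \mathcal N=2Uab-iU(3a^2+b^2)-iU|w|^2w .\tag{4}
$$

At wave vector $\mathbf s=(q,p)$, the linear part acts on the Fourier components of $(a,b)$ as

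$$
\mathcal L(\mathbf s)=-i\beta_p+\begin{pmatrix}0&\zeta\\-\zeta-2U&0\end{pmatrix},\qquad \zeta=\frac{q^2}{2}+\alpha_p .\tag{5}
$$

For $k<M/4$ set

$$
S(\mathbf s)=\sqrt{\zeta(\zeta+2U)},\qquad E(\mathbf s)=\beta_p+S(\mathbf s),\qquad f(\mathbf s)=\Big(\frac{\zeta}{\zeta+2U}\Big)^{1/4}.
$$

The energy $E$ is the dispersion relation of Ref. [3]. For $\mathbf s\neq0$, the mode with complex amplitude $z$ is

$$
w=f\,\mathrm{Re}(ze^{i\xi})+if^{-1}\mathrm{Im}(ze^{i\xi}),\qquad \xi=qx+p\theta j-Et .\tag{6}
$$

Write $S_p=S(0,p)$ and $e_p=E(0,p)$. A direct calculation gives

$$
S_p^2-\beta_p^2=2\alpha_p\Big[U-\frac{\sin^2\kappa-\sin^2(p\theta/2)}{\cos\kappa}\Big].\tag{7}
$$

Hence all modes with $p\ne0$ have positive energy exactly when $U>U_c$, where

$$
U_c=\frac{\sin^2(2\pi k/M)-\sin^2(\pi/M)}{\cos(2\pi k/M)} .\tag{8}
$$

This is the energetic threshold of Ref. [4]. It is negative for $k=0$ and positive for $0<k<M/4$. For $0<U<U_c$ we have $e_{-1}<0<e_1$.

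## IV. Nonlinear stability of Josephson vortices

**Theorem.** *Let $M\ge3$, $|k|\le M/2$ and $U>0$.*

*(i) If $|k|<M/4$ and $U>U_c$, there are $d_0,C>0$ such that every solution with $d(0)\le d_0$ is global and satisfies $d(t)\le Cd(0)$ for all $t$.*

*(ii) Suppose that $|k|\ge M/4$, or that $0<|k|<M/4$ and $U<U_c$ is not an algebraic number. Then for any $\delta,\mathcal D_0>0$ there is a solution with $\|w(0)\|_{H^1}<\delta$ and $\mathcal D(t)>\mathcal D_0$ at some $t>0$.*

Non-algebraic numbers are dense. A Bloch wave is therefore stable for all couplings in some neighborhood of $U$ **if and only if** $|k|<M/4$ and $U>U_c$.

### A. Case $k<M/4$ and $U>U_c$

The conserved energy is $\mathcal H=\int[\frac12\sum_j|\partial_xu_j|^2+V(u)]\,dx$. We compare $V$ with the function $P$, where

$$
V=\sum_j\Big[\frac U2(|u_j|^2-1)^2+\bar u_j(\mathcal Tu)_j\Big],\qquad
P=\sum_j\big[(|u_j|^2-1)^2+|u_j-\langle u\rangle|^2\big].
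$$

Both are invariant under a common phase. If $P$ is small, we can choose this phase so that $u=1+a+ib$ with $a,b$ small and $\langle b\rangle=0$. Then $P$ is comparable to $|w|^2$. In terms of Fourier coefficients in $j$,

$$
V=M\sum_p\Big[(\alpha_p+2U)|\hat a_p|^2+\alpha_p|\hat b_p|^2+2\beta_p\,\mathrm{Im}\big(\hat a_p\overline{\hat b_p}\big)\Big]+O(|w|^3).
$$

The terms with $p\ne0$ are positive definite by Eq. (7). The term $p=0$ is $2U|\hat a_0|^2$, and $\hat b_0=0$. Thus $cP\le V\le CP$ whenever $P\le P_0$, for some $P_0>0$.

Along the axis, $P\to0$ at infinity, and $|\partial_xP|\le C\sqrt P\,|\partial_xu|$ wherever $P\le P_0$. Integrating from $-\infty$ gives $P\le Cd^2$ up to the first point at which $P=P_0$. If $d$ is small, there is no such point. In that case $u$ is bounded and $cd^2\le\mathcal H\le Cd^2$. Conservation of $\mathcal H$ and continuity of $d(t)$ prove (i).

### B. Case $k\ge M/4$

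Now $\alpha_1\le0$, so there is a real $q$ with $\zeta(q,1)=0$. At this wave vector the matrix (5) is a Jordan block. For smooth, real, compactly supported $\chi$, set

$$
w_{\rm app}=\varepsilon\,\chi(\varepsilon^2x)\,(1-2iUt)\cos(qx+\theta j-\beta_1t).\tag{9}
$$

On any fixed interval $[0,T]$, the exact solution with the same initial value differs from $w_{\rm app}$ by $O(\varepsilon)$ in $H^1$ (Appendix, part 1). As $\varepsilon\to0$,

$$
\|w(0)\|_{H^1}^2\to\frac M2(1+q^2)\int\chi^2,\qquad \mathcal D(T)\to\frac M2(1+4U^2T^2)\int\chi^2 .
$$

Choosing $\chi$ small and nonzero, then $T$ large, then $\varepsilon$ small proves (ii) in this case.

This includes the vortex $M=4$, $k=1$, which Ref. [3] presents as the first stable one. For $k=M/4$, a periodic axis also admits the exact solution

$$
u_j=\sqrt{1+(-1)^j\eta}\;e^{-i(-1)^j\eta Ut}.
$$

Every Josephson current is then proportional to $\cos(2\eta Ut)$, so an arbitrarily small imbalance $\eta$ eventually reverses the vortex. This motion runs along the degenerate family of states described in Ref. [11].

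## V. Nonlinear dynamics below the threshold

From now on $0<k<M/4$, so that $M\ge5$, and $U<U_c$ is not algebraic.

An explosive triad consists of three modes whose wave vectors and energies both sum to zero. None exists just below $U_c$. Indeed, at $U=U_c$ the energy is nonnegative and vanishes only at $(0,0)$ and $(0,-1)$. For nearby $U$ all three modes would need $p\in\{0,-1\}$. Since $M\ge5$, they would all have $p=0$, and those modes have positive energy. We therefore work with decay processes.

Except in Sec. V B and where stated, constants depend only on $M$, $k$ and $U$.

### A. A chain of resonant triads

For large $Q$,

$$
E(Q,p)=\frac{Q^2}{2}+U+D_p-\frac{U^2}{Q^2}+O(Q^{-4}).
$$

A fast mode $\mathbf Q=(Q,p)$ can emit a slow mode $\mathbf q=(q,r)$, with $r=\pm1$, when the mismatch

$$
G(\mathbf Q,\mathbf q)=E(\mathbf Q)-E(\mathbf Q-\mathbf q)-E(\mathbf q)
$$

vanishes. For $|q|\le1$ we have $G=Qq+O(1)$ and $\partial_qG=Q+O(1)$. So for large $Q$ there is exactly one zero in this range. It is analytic in $Q$ and of order $1/Q$. Whenever $q=O(1/Q)$,

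$$
G=Qq-\tfrac12q^2+D_p-D_{p-r}-E(\mathbf q)+O(Q^{-4}).\tag{10}
$$

The zero therefore satisfies

$$
q=\frac\sigma Q+O(Q^{-3}),\qquad \sigma=e_r+D_{p-r}-D_p,\qquad E(\mathbf q)=e_r+O(Q^{-2}).\tag{11}
$$

Fix an integer $J$, and then take $\Lambda$ large in terms of $J$. Start from $\mathbf Q_0=(Q,0)$ with $Q\ge\sqrt{2\Lambda}$. Perform a run of $\lfloor\Lambda/|e_{-1}|\rfloor$ emissions with $r=-1$, followed by a run of $\lfloor\Lambda/e_1\rfloor$ emissions with $r=+1$. Repeat this pair of runs $J$ times in all.

This produces fast modes $\mathbf Q_n=(Q_n,p_n)$ and slow modes $\mathbf q_n=(q_n,r_n)$ with

$$
\mathbf Q_{n-1}=\mathbf Q_n+\mathbf q_n,\qquad E(\mathbf Q_{n-1})=E(\mathbf Q_n)+E(\mathbf q_n),\qquad 1\le n\le N,\tag{12}
$$

where $cJ\Lambda\le N\le CJ\Lambda$. We write $\sigma_n$ for the value of $\sigma$ at step $n$.

As long as $Q_n^2\ge\Lambda$, the energy errors in Eq. (11) add up to $O(N/\Lambda)=O(J)$. Each run with $r=-1$ raises the energy of the fast mode by $\Lambda+O(1)$, and the next run lowers it by $\Lambda+O(1)$. Induction on $n$ gives

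$$
Q^2-CJ\le Q_n^2\le Q^2+2\Lambda+CJ .\tag{13}
$$

For large $\Lambda$, the chain thus exists for every $Q\ge\sqrt{2\Lambda}$ and depends analytically on $Q$. Its length grows with $J$, while its momenta stay in a range essentially independent of $J$.

### B. Absence of other resonances

Let $\mathcal S$ be the set of the $2N+1$ modes of the chain. A product of two modes has wave vector $\mathbf s\pm\mathbf s'=(q,p)$ and frequency $\omega=E(\mathbf s)\pm E(\mathbf s')$. It is resonant if

$$
(\omega-\beta_p)^2-S(q,p)^2=0 .\tag{14}
$$

We call the chain *isolated* if the vectors $\pm\mathbf s$, $\mathbf s\in\mathcal S$, are all distinct, and the only resonant products are $\mathbf s-\mathbf s$ and those given by Eq. (12).

**Lemma.** *The chain is isolated for all but finitely many $Q\in[\sqrt{2\Lambda},\sqrt{3\Lambda}]$.*

*Proof.* Isolation requires finitely many analytic functions of $Q$ to be nonzero. It is enough to show that none vanishes identically. We therefore let $Q\to\infty$ with $J$ and $\Lambda$ fixed. In this limit $Q_n=Q+O(1/Q)$ and $q_n=\sigma_n/Q+O(Q^{-3})$.

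The numbers $\alpha_p$ and $\beta_p$ are algebraic, and $2U=S_1^2/\alpha_1-\alpha_1$. Hence $S_1$ is transcendental. For integers $L,R$ and algebraic $\gamma$, it follows that

$$
LS_1+\gamma\ne0\quad\text{if }L\ge1,\tag{15}
$$

$$
(LS_1+\gamma)^2\ne S_R^2\quad\text{if }L\ge2,\ |R|\le L,\ \text{ or if }(L,R)=(0,2).\tag{16}
$$

To see (16), use $S_R^2=\alpha_R(\alpha_R-\alpha_1)+(\alpha_R/\alpha_1)S_1^2$. Equality would be a quadratic equation for $S_1$ with algebraic coefficients. Its leading coefficient $L^2-\sin^2(R\theta/2)/\sin^2(\theta/2)$ is nonzero in both cases. These two inequalities are our only use of the assumption that $U$ is not algebraic.

Any sum of $L\ge1$ of the $\sigma_n$ has the form (15). Therefore $\sigma_n\ne0$, $\sigma_n+\sigma_{n'}\ne0$, and

$$
Q_{n'}-Q_n=\frac{\Delta_{n'n}}{Q}+O(Q^{-3}),\qquad \Delta_{n'n}\ne0\quad(n'\ne n).\tag{17}
$$

In particular, the fast modes are distinct and $\mathbf q_n\ne-\mathbf q_{n'}$. We now go through all products, up to complex conjugation.

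(a) *$\mathbf Q_n+\mathbf Q_{n'}$.* Here $\omega\sim Q^2$ and $S\sim2Q^2$, so Eq. (14) fails.

(b) *$\mathbf Q_n-\mathbf Q_{n+L}$ with $L\ge2$, and $\mathbf q_n+\mathbf q_{n'}$ (for which $L=2$).* These are sums of $L$ slow modes. The wave vector tends to $(0,R)$ with $|R|\le L$, and $\omega\to LS_1+R\beta_1$. Equation (14) fails by (16).

(c) *$\mathbf q_n-\mathbf q_{n'}$ with $r_n=1$ and $r_{n'}=-1$.* The wave vector tends to $(0,2)$ and $\omega\to2\beta_1$. Again (16) applies.

(d) *$\mathbf Q_{n'}-\mathbf q_n$ with $n'\ne n-1$.* Since $\omega\sim Q^2/2$ is positive, resonance means $G(\mathbf Q_{n'},\mathbf q_n)=0$. Subtract $G(\mathbf Q_{n-1},\mathbf q_n)=0$ and use Eqs. (10) and (17):

$$
G(\mathbf Q_{n'},\mathbf q_n)=\text{const}+\frac{\sigma_n\Delta_{n',n-1}}{Q^2}+O(Q^{-4}).
$$

This is nonzero for large $Q$, whether or not the constant vanishes. It also shows that the slow modes are distinct, because $\mathbf q_{n'}=\mathbf q_n$ would imply $G(\mathbf Q_{n'-1},\mathbf q_n)=0$.

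(e) *$\mathbf Q_{n'}+\mathbf q_n$ with $n'\ne n$.* Resonance means $G(\mathbf Q_{n'}+\mathbf q_n,\mathbf q_n)=0$. The same subtraction gives $\text{const}+\sigma_n\Delta_{n'n}/Q^2+O(Q^{-4})$, which is nonzero for large $Q$.

(f) *$\mathbf q_n-\mathbf q_{n'}$ with $r_n=r_{n'}$ and $n\ne n'$.* The wave vector is $(q,0)$ with $q=q_n-q_{n'}\ne0$. Here $\omega=O(|q_n^2-q_{n'}^2|)=O(|q|/Q)$, whereas $S(q,0)\ge\sqrt U|q|$. ∎

We fix such a $Q$. By Eq. (13), $\Lambda\le Q_n^2\le6\Lambda$ for all $n$.

### C. Amplitude equations

Consider a source $(F_a,F_b)e^{i\xi}+\mathrm{c.c.}$ in the equation for $(a,b)$, resonant with the mode (6). Projecting on the corresponding eigenvector of (5) gives

$$
\dot z=F_a/f+ifF_b .\tag{18}
$$

Apply this to the quadratic part of Eq. (4). The $n$th triad contributes $c_nz_{\mathbf Q_n}z_{\mathbf q_n}$ to $i\dot z_{\mathbf Q_{n-1}}$, $c_nz_{\mathbf Q_{n-1}}\bar z_{\mathbf q_n}$ to $i\dot z_{\mathbf Q_n}$, and $c_nz_{\mathbf Q_{n-1}}\bar z_{\mathbf Q_n}$ to $i\dot z_{\mathbf q_n}$. The coefficient is

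$$
c_n=\frac U2\,\frac{3f_0^2f_1^2f_2^2+f_1^2+f_2^2-f_0^2}{f_0f_1f_2},\tag{19}
$$

where $f_0,f_1,f_2$ are the values of $f$ at $\mathbf Q_{n-1},\mathbf Q_n,\mathbf q_n$.

Setting $z_{\mathbf Q_n}=A_n$ and $z_{\mathbf q_n}=-iB_n$, with $A_n$ and $B_n$ real, we obtain

$$
\frac{dA_n}{d\tau}=c_nA_{n-1}B_n-c_{n+1}A_{n+1}B_{n+1},\qquad \frac{dB_n}{d\tau}=c_nA_{n-1}A_n,\tag{20}
$$

with $c_0=c_{N+1}=0$. The next statement, proved in the Appendix, links these equations to Eq. (2).

**Proposition.** *Let the chain be isolated, and let $z_{\mathbf s}(\tau)$ be given by a solution of Eq. (20) on $[0,T]$. For smooth, compactly supported $\chi$ with $0\le\chi\le1$, set*

$$
Z_{\mathbf s}(\tau,X)=\chi(X)\,z_{\mathbf s}\big(\chi(X)\tau\big),\qquad \varphi(\tau,X)=-U\int_0^\tau\sum_{\mathbf s}f(\mathbf s)^2|Z_{\mathbf s}|^2\,d\tau' .
$$

*Let $W_1$ be the sum of the modes (6) with amplitudes $Z_{\mathbf s}(\varepsilon t,\varepsilon^2x)$, plus $i\varphi(\varepsilon t,\varepsilon^2x)$. For small $\varepsilon$, Eq. (2) has a solution on $0\le t\le T/\varepsilon$ with*

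$$
\|w-\varepsilon W_1\|_{H^1}\le C'\varepsilon ,
$$

*where $C'$ may depend on all the data but not on $\varepsilon$.*

Packets of amplitude $\varepsilon$ and width $\varepsilon^{-2}$ have an $H^1$ norm of order one. During the interaction time $1/\varepsilon$ they move by a negligible fraction of their width. Any amplification in Eq. (20) therefore carries over to localized perturbations.

### D. A solution with constant flux

Let $c_*=2Uf(0,1)$, which is the large-$Q$ limit of $c_n$ for either sign of $r_n$. Define

$$
A_0^0=1,\qquad c_nA_{n-1}^0A_n^0=c_* .
$$

Then

$$
A_n=A_n^0,\qquad B_n=c_*\tau\tag{21}
$$

satisfies all of Eqs. (20) except the two for $A_0$ and $A_N$. Each interior fast mode gains as much as it loses, while every slow mode grows linearly. It remains to bound the $A_n^0$ and to control the two ends.

*Bound on $A_n^0$.* We have $|\ln A_n^0|=\big|\sum_{\nu\le n}(-1)^\nu\ln(c_\nu/c_*)\big|$. In Eq. (19), both $f_0$ and $f_1$ equal $1-U/Q_n^2+O(\Lambda^{-2})$. Also, $f_2$ is a smooth function of $q_n^2=\sigma_n^2/Q_n^2+O(\Lambda^{-2})$. Hence

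$$
\ln\frac{c_n}{c_*}=\frac{\gamma_0+\gamma_1\sigma_n^2}{Q_n^2}+O(\Lambda^{-2}),
$$

with constants $\gamma_0$ and $\gamma_1$.

Within a run, $p_n$ changes by the same unit at each step. The numerator is thus a trigonometric polynomial in $n\theta$ of degree at most two. Because $M\ge5$ gives $2\theta<\pi$, its partial sums with signs $(-1)^n$ are bounded.

The factor $Q_n^{-2}$ is $O(1/\Lambda)$ and changes by $O(\Lambda^{-2})$ per step, and a run has $O(\Lambda)$ steps. Summation by parts shows that a run, or any part of one, contributes $O(1/\Lambda)$. So $\ln A_n^0=O(J/\Lambda)$, and for large $\Lambda$,

$$
\tfrac12\le A_n^0\le2 .
$$

*Influence of the ends.* Solve Eq. (20) with $A_n(0)=A_n^0$ and $B_n(0)=0$. The quantities $\sum_nA_n^2$ and $B_n^2-\sum_{\nu\ge n}A_\nu^2$ are conserved. The solution is therefore global, and all amplitudes are at most $C\sqrt N$. The same bound holds for (21) when $\tau\le\sqrt N$.

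Let $\rho_h(\tau)$ be the largest difference between the solution and (21) over $h\le n\le N-h$. Only neighboring indices are coupled. So for some $C_1\ge1$, all $h\ge1$ and $\tau\le\sqrt N$,

$$
\rho_0\le C_1\sqrt N,\qquad \rho_h(\tau)\le C_1\sqrt N\int_0^\tau\rho_{h-1}\,d\tau' .
$$

Iterating, as is usual for propagation bounds in lattices [12], gives

$$
\rho_h\le C_1\sqrt N\,\frac{(C_1\sqrt N\tau)^h}{h!}.
$$

Take $h=\lceil N/4\rceil$ and $T=\sqrt N/(8eC_1)$. Since $h!\ge(h/e)^h$, we get $\rho_h(T)\le C_1\sqrt N\,2^{-N/4}$. For large $N$, at least $N/3$ of the slow amplitudes thus satisfy $B_n(T)\ge c_*T/2$. Consequently,

$$
\sum_nB_n(T)^2\ge cN^2,\qquad\text{while}\qquad \sum_n(1+Q_n^2)A_n(0)^2\le C\Lambda N .\tag{22}
$$

### E. Growth of the depletion

Apply the Proposition with $\chi=1$ on $[-\lambda,\lambda]$ and $\chi=0$ outside $[-2\lambda,2\lambda]$. The vectors $\pm\mathbf s$ are distinct, so the packets become orthogonal as $\varepsilon\to0$. The term $i\varphi$ vanishes initially. It does not contribute to $\mathcal D$, because it is independent of $j$.

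The mean of $\sum_j|w_j|^2$ for the mode (6) is $\frac M2(f^2+f^{-2})|z|^2$. Equation (22) therefore gives

$$
\lim_{\varepsilon\to0}\|w(0)\|_{H^1}^2\le C\lambda\Lambda N,\qquad
\lim_{\varepsilon\to0}\mathcal D(T/\varepsilon)\ge2M\lambda\sum_nB_n(T)^2\ge c\lambda N^2 .
$$

Choose $\lambda=\delta^2/(2C\Lambda N)$. Since $N\ge cJ\Lambda$, for small $\varepsilon$ we obtain

$$
\|w(0)\|_{H^1}<\delta,\qquad \mathcal D(T/\varepsilon)\ge c'\delta^2J ,
$$

with $c'>0$ independent of $J$. The parameters were chosen in the order $J,\Lambda,Q,\lambda,\varepsilon$, so $J$ can be as large as we wish. This completes the proof of the Theorem. ∎

## VI. Discussion and conclusions

In a stack of infinitely long condensates, a real Bogoliubov spectrum does not guarantee that a Josephson vortex is stable. The linear condition $|k|\le M/4$ must be replaced by $|k|<M/4$ together with $gn_0/\hbar\Omega>U_c$. The smallest stack with a stable vortex has $M=5$, with $U_c=(5+\sqrt5)/4$ for $|k|=1$. For $M=6$ and $|k|=1$, the threshold is $gn_0=\hbar\Omega$.

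The instability is a conservative counterpart of the thermal mechanism of Ref. [5]. The fast quasiparticles play the part of the cloud, but an arbitrarily small number of them suffices. The continuous axial momentum makes every step of the chain exactly resonant, which is not generally possible in a ring of point-like condensates.

The result has three limitations. First, algebraic values of $U$ in $(0,U_c]$ remain undecided, although each is a limit of unstable values. Second, the solutions in part (ii) have a large total depletion but a small local amplitude, so we have not shown that a phase slip follows or estimated a lifetime. Third, these solutions are very long, so they do not conflict with finite-length, finite-time simulations such as those of Ref. [3]. Determining how the amplification depends on the length of the condensates is a natural next step.

## Appendix: Validity of the wave-packet approximations

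We construct an approximate solution with a small residual and then apply Gronwall's inequality, as in Ref. [13]. Constants here may depend on everything except $\varepsilon$.

### 1. Norm and linear evolution

For the Fourier transform $\hat w(q,p)$ in $x$ and $j$, define

$$
\|w\|=\sum_p\Big(\|(1+|q|)\hat w\|_{L^1}+\varepsilon\|(1+|q|)\hat w\|_{L^2}\Big).
$$

Young's inequality gives $\|vw\|\le C\|v\|\|w\|$. Also, $\sup|w|+\varepsilon\|w\|_{H^1}\le C\|w\|$. Equation (4) is locally well posed in this norm, and its solution continues while the norm stays bounded.

A *packet* with carrier $(q,p)$ is a function whose components $(a,b)$ have the form

$$
\Phi(\varepsilon t,\varepsilon^2x)\,e^{i(qx+p\theta j-\omega t)}+\mathrm{c.c.},
$$

with $\Phi$ smooth and compactly supported in its second argument. Its Fourier transform lies within $O(\varepsilon^2)$ of $\pm(q,p)$, up to rapidly decaying tails. Its norm is therefore $O(1)$. Replacing any of the smooth Fourier multipliers below by its value at the carrier causes an error $O(\varepsilon^2)$.

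For every $k$, the propagator is

$$
e^{t\mathcal L(\mathbf s)}=e^{-i\beta_pt}\begin{pmatrix}\cos St&\zeta S^{-1}\sin St\\-(\zeta+2U)S^{-1}\sin St&\cos St\end{pmatrix},\qquad S^2=\zeta(\zeta+2U).\tag{A1}
$$

For bounded $t$ it is bounded uniformly in $\mathbf s$. The packet (9) solves Eq. (4) up to a residual of norm $O(\varepsilon^2)$. Duhamel's formula and Gronwall's inequality then give $\|w-w_{\rm app}\|=O(\varepsilon^2)$ on $[0,T]$. This is the estimate used in Sec. IV B.

### 2. Long-wavelength excitations

Now let $k<M/4$ and $0\le t\le T/\varepsilon$. The entries of (A1) are uniformly bounded, except for the lower left one at $p=0$ and small $q$. That entry is at most $C\min(t,1/|q|)\le C/(|q|+\varepsilon)$. The upper right entry at $p=0$ is at most $C|q|$. Hence $e^{t\mathcal L}$ is uniformly bounded in the norm

$$
\|w\|_*=\|w\|+\big\|(|\partial_x|+\varepsilon)^{-1}\langle\mathrm{Re}\,w\rangle\big\| .
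$$

To control the nonlinearity in this norm, we use the change of variable of Gustafson, Nakanishi and Tsai [14]. Let $\Pi$ be the average over $j$ followed by a smooth, even cutoff that equals one near $q=0$ and vanishes for $|q|\ge1$. Set

$$
W=w+\tfrac12\Pi|w|^2 .
$$

This map is invertible on a small ball independent of $\varepsilon$, with $w=W+O(\|W\|^2)$. The continuity equation $\partial_t\langle|u|^2\rangle=-\partial_x\langle\mathrm{Im}\,\bar u\,\partial_xu\rangle$ gives $\partial_tW=\mathcal LW+\tilde{\mathcal N}$, where

$$
\begin{aligned}
\mathrm{Re}\,\tilde{\mathcal N}&=(1-\Pi)\,\mathrm{Re}\,\mathcal N(w)-\tfrac12\partial_x\Pi\,\mathrm{Im}(\bar w\,\partial_xw),\\
\mathrm{Im}\,\tilde{\mathcal N}&=\mathrm{Im}\,\mathcal N(w)+\big(U-\tfrac14\partial_x^2\big)\Pi|w|^2 .
\end{aligned}\tag{A2}
$$

At $p=0$, both multipliers in the first line vanish at $q=0$. This compensates for the weight in $\|\cdot\|_*$. The derivative on $w$ is absorbed by the factor $1+|q|$ in the norm. Therefore

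$$
\tilde{\mathcal N}=\mathcal B(W,W)+\mathcal C(W),\qquad \|\mathcal B(W,W')\|_*\le C\|W\|\|W'\|,\qquad \|\mathcal C(W)\|_*\le C\|W\|^3,\tag{A3}
$$

with $\mathcal B$ real bilinear.

### 3. Proof of the Proposition

We take $W_{\rm app}=\varepsilon W_1+\varepsilon^2W_2$ and choose $W_2$ to cancel the terms of order $\varepsilon^2$. To leading order, $\mathcal B(W_1,W_1)$ is a finite sum of packets. Since the chain is isolated, they are of three kinds.

*Nonresonant packets.* Here Eq. (14) fails, so the matrix $-i\omega-\mathcal L$ is invertible at the carrier. The packet is canceled by a term of $W_2$.

*Packets with the wave vector and frequency of a mode in $\mathcal S$.* The operator $\Pi$ vanishes near these carriers, so $\mathcal B$ agrees with the quadratic part of Eq. (4). The triads give the terms computed in Sec. V C. These match $\partial_\tau Z_{\mathbf s}$, because Eq. (20) is homogeneous and quadratic, so that $Z_{\mathbf s}$ solves it for each $X$.

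The product of $\varphi$ with the mode gives the source $2U\varphi\,(a,-b)$. Its projection (18) is $U\varphi Z-U\varphi Z=0$. The components along the second eigenvector of (5) are nonresonant, since $S>0$, and are canceled by terms of $W_2$.

*Packets with zero carrier.* These come only from the products $\mathbf s-\mathbf s$ and from $\varphi^2$. By Eq. (A2), their imaginary part is, up to $O(\varepsilon^2)$, the nonoscillating part of

$$
-U(3a^2+b^2)+U(a^2+b^2)=-2Ua^2 .
$$

This equals $-U\sum_{\mathbf s}f(\mathbf s)^2|Z_{\mathbf s}|^2=\partial_\tau\varphi$, as required. Their real part carries a multiplier that vanishes at $q=0$. It is therefore $O(\varepsilon^2)$ in $\|\cdot\|$ and $O(\varepsilon)$ in $\|\cdot\|_*$, and contributes $O(\varepsilon^3)$ to the residual.

Thus $W_2$ contains only nonzero carriers. For these, the size estimates of part 1 also hold in $\|\cdot\|_*$. The remaining terms of the residual are bounded in $\|\cdot\|_*$ as follows:

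- The term $\varepsilon^3\partial_\tau W_2$ and the multiplier errors at nonzero carriers are $O(\varepsilon^3)$.
- The term $\mathcal L(i\varepsilon\varphi)=-\frac12\varepsilon^5\partial_X^2\varphi$ is $O(\varepsilon^4)$.
- The difference $\mathcal B(W_{\rm app},W_{\rm app})-\varepsilon^2\mathcal B(W_1,W_1)$ is $O(\varepsilon^3)$ by Eq. (A3).

Choose $w(0)$ so that $W(0)=W_{\rm app}(0)$, and let $Y=W-W_{\rm app}$. As long as $\|Y\|\le\varepsilon$, Duhamel's formula and Eq. (A3) give

$$
\|Y(t)\|_*\le C\int_0^t\big(\varepsilon\|Y\|_*+\varepsilon^3\big)\,dt' .
$$

Gronwall's inequality yields $\|Y\|_*\le C\varepsilon^2$ for $t\le T/\varepsilon$. For small $\varepsilon$, the condition $\|Y\|\le\varepsilon$ therefore persists on the whole interval. Finally, $\|w-\varepsilon W_1\|\le C\varepsilon^2$, which implies $\|w-\varepsilon W_1\|_{H^1}\le C'\varepsilon$. ∎
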